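# Data assimilation with one targeted observation: Stability and optimal accuracy of the prediction-assimilation system

Claude

*Autonomous unpublished manuscript*

## Abstract

We study prediction-assimilation systems that receive one observation per cycle, placed where the forecast variance is largest. We first obtain the complete Lyapunov spectrum of the corresponding assimilation in the unstable subspace, along almost every orbit of a smooth flow. The observation stabilizes any number of unstable directions, at any assimilation interval $\tau$, and with exact data the nonlinear cycle converges locally to the truth. We then determine the best accuracy attainable with noisy data. For any continuous deterministic dynamics on a compact set, the least long-term forecast error variance at the worst site is $2\sigma^2h\tau+o(\tau)$ as $\tau\to0$. Here $\sigma^2$ is the fixed observational error variance and $h<\infty$ is the Kolmogorov–Sinai entropy. The minimum is over all observing strategies and all assimilation methods, and it is attained by the exact filter with largest-variance targeting. Predetermined networks can be worse by a factor proportional to the number of sites.

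**A chaotic system creates uncertainty at a rate given by its entropy, and an observing system must remove it at the same rate. Forecasters have long used a simple rule for this purpose: measure where the forecast is least certain. We prove that this rule stabilizes the assimilation cycle, however many instabilities the flow has. We also prove that, when observations are frequent, no other rule gives a smaller error at the least well-known location, to leading order. That error depends on the dynamics only through the entropy.**

## 1. Introduction and motivation

### 1.1 Background

Carrassi, Ghil, Trevisan and Uboldi [1] proposed to judge an assimilation cycle by its Lyapunov exponents. Their theorem concerns Assimilation in the Unstable Subspace (AUS) at a fixed point, or periodic orbit, with one unstable multiplier $\Lambda$ and eigenvector $\mathbf e$. It gives the threshold $c\mathbf{He}>1-\Lambda^{-1}$ for a gain $c\mathbf e$ and an observation operator $\mathbf H$. Their experiments suggested much more, since one adaptive observation stabilized a chaotic model with 13 positive exponents.

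Later theory has mostly taken the network as given. For linear dynamics, the Kalman filter covariance collapses onto the unstable-neutral subspace [2], as anticipated by the reduced-rank filter of [3]. Nonlinear convergence has been proved under uniform hyperbolicity [4] and under detectability conditions [5,6]. For dissipative systems, errors of the order of the noise follow when enough components are observed [7,8,9]. In the Lorenz-96 model, the proof of Law et al. [7] observes two thirds of the variables, and their adaptive networks are studied numerically. Recent time-uniform comparisons between ensemble and exact filters concern linear, detectable systems [10].

Targeting by forecast spread goes back at least to Lorenz and Emanuel [11]. Bellsky et al. [12] supported it with a linear analysis and nonlinear experiments. In linear control theory, greedy sensor choice has approximation guarantees [13], and a modified greedy rule keeps the covariance bounded [14].

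Chen et al. [15] asked whether the Kolmogorov–Sinai entropy can be inferred from assimilation skill. They derived a linear-theory error bound proportional to $n_0(e^{2\lambda_1\tau}-1)$, where $n_0$ counts the non-negative exponents, and examined the entropy numerically. Two further lines of work bear on this question. Duncan's theorem equates filtering error with information in continuous time [16], and has been used to study the limits of filtering [17]. Dynamical entropies govern the channel capacity needed for estimation, when an encoder sees the true state [18].

### 1.2 The present approach

We let the system choose what to observe, using past data only, and prove three results.

- **Theorem 1** extends the theorem of [1] to chaotic orbits with any number of unstable and neutral directions. It assumes neither hyperbolicity nor detectability of the resulting network.
- **Theorem 2**, our main result, gives the optimal error with its exact constant and characterizes the optimal strategies. It requires no linearization, small noise, accurate first guess or finite dimension. The nonlinear accuracy results cited above give upper bounds only, and we know of no earlier proof that a targeting rule is optimal for nonlinear chaotic dynamics.
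- **Theorem 3** shows that this optimum can be far out of reach of every predetermined network, fixed or moving.

Section 2 defines the assimilation cycles and the error scores. Section 3 gives the theorems, their proofs and applications. Conclusions follow in Sect. 4.

## 2. Targeted data assimilation for chaotic dynamics

Let $\varphi_t$, $t\ge0$, be a continuous semiflow on a compact metric space $X$. Let $\mu$ be an invariant probability measure, with Kolmogorov–Sinai entropy $h$ per unit time. The true state obeys $x_k=\mathcal M(x_{k-1})$, where $\mathcal M=\varphi_\tau$.

The possible observation sites form a compact metric space $Z$. At step $k$ we choose a site $z_k$ and receive
$$y_k=u(x_k,z_k)+\sigma\xi_k,\tag{1}$$
where the $\xi_k$ are independent standard Gaussian vectors. The field $u:X\times Z\to\mathbb R^p$ is continuous, and we assume that distinct states differ at some site. The main case is $p=1$. For a grid-point model, $X\subset\mathbb R^n$, $Z=\{1,\dots,n\}$, and $u(x,i)$ is the $i$th component of $x$.

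**The targeted AUS cycle.** For a grid-point model, start from an estimate $x_0^a$ and a covariance $\mathbf P_0^a$ of rank $m$. Fix an inflation rate $\kappa\ge0$ and put $\alpha=e^{\kappa\tau}$. The forecast step is
$$x_k^f=\mathcal M(x_{k-1}^a),\qquad \mathbf P_k^f=\alpha^2\mathbf M_k\mathbf P_{k-1}^a\mathbf M_k^T,\qquad \mathbf M_k=D\mathcal M(x_{k-1}^a).\tag{2a}$$
Let $q_k$ be the largest diagonal entry of $\mathbf P_k^f$. The row vector $\mathbf H_k$ selects a component at which it is attained. The analysis step is
$$\mathbf K_k=\frac{\mathbf P_k^f\mathbf H_k^T}{q_k+\sigma^2},\qquad x_k^a=x_k^f+\mathbf K_k(y_k-\mathbf H_kx_k^f),\qquad \mathbf P_k^a=(\mathbf I-\mathbf K_k\mathbf H_k)\mathbf P_k^f.\tag{2b}$$
This is the AUS gain of [1], with the covariance propagated as in [3]. The exponents of the cycle are those of the products of
$$\mathbf A_k=(\mathbf I-\mathbf K_k\mathbf H_k)\mathbf M_k,$$
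evaluated along the true orbit.

**General strategies.** Let $x_0$ have distribution $\mu$, and let $\omega$ collect any random numbers used by the method. The variables $x_0$, $\omega$ and $(\xi_k)$ are independent. Denote by $\mathcal F_k$ the information in $(\omega,y_1,\dots,y_k)$. A *strategy* is any choice of $\mathcal F_{k-1}$-measurable sites $z_k$. It is *predetermined* if the sites depend on $\omega$ alone.

Write $\operatorname{Var}$ for the trace of the covariance, and set
$$v_k(z)=\operatorname{Var}\big(u(x_k,z)\mid\mathcal F_{k-1}\big),\qquad w_k=\mathbb E\max_zv_k(z).$$
The exact Bayesian filter has conditional mean-square forecast error $v_k(z)$ at site $z$, and every other method has at least this error. Lower bounds on $v_k$ therefore apply to all assimilation methods. We use two scores,
$$W_T=\frac1T\sum_{k=1}^Tw_k,\qquad O_T=\frac1T\sum_{k=1}^T\mathbb E\,v_k(z_k).$$
They verify the forecast at the worst site and at the observed site, respectively, so $O_T\le W_T$.

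The *largest-variance strategy* takes $z_k$ to be a maximizer of $v_k$, and has $O_T=W_T$. A measurable maximizer exists because $v_k$ is continuous and $Z$ is compact.

## 3. Results

### 3.1 Theoretical results: Stability

In this subsection, $X\subset\mathbb R^n$ is a compact invariant set of a $C^2$ vector field and $\mu$ is ergodic. The Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_n$, and we put $\lambda_{n+1}=-\infty$.

**Theorem 1.** *Let $\tau>0$, $\lambda_m>\lambda_{m+1}$ and $\lambda_m+\kappa>0$. The following holds for $\mu$-almost every $x_0$, whenever the range of $\mathbf P_0^a$ is complementary to the Oseledets subspace with exponents $\lambda_{m+1},\dots,\lambda_n$.*

*(a) The exponents of the cycle (2), per unit time, are*
$$-\lambda_1-2\kappa,\ \dots,\ -\lambda_m-2\kappa,\qquad\lambda_{m+1},\ \dots,\ \lambda_n.$$

*(b) Along the true orbit the covariances are bounded, and*
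$$\lim_{T\to\infty}\frac1T\sum_{k=1}^T\log\Big(1+\frac{q_k}{\sigma^2}\Big)=2\tau\sum_{i=1}^m(\lambda_i+\kappa).\tag{3}$$

*(c) Suppose that $\lambda_{m+1}<0$ and that the data are exact, $y_k=\mathbf H_kx_k$. Let*
$$0<\gamma<\gamma_0:=\tau\min(\lambda_m+2\kappa,\,-\lambda_{m+1}).$$
*Then $|x_k^a-x_k|=O(e^{-\gamma k})$ for every $x_0^a$ sufficiently close to $x_0$.*

**Remark.** The condition on $\mathbf P_0^a$ holds for almost every choice of its range. Taking $m=n_0$ and any $\kappa>0$ makes all exponents negative. The reflection of unstable exponents is classical for the steady, detectable Kalman filter without model noise. Here the targeting rule supplies the covariance bound that is usually obtained from detectability.

**Proof.** Rescaling the covariances, we may take $\sigma=1$. Put $\chi_i=\tau\lambda_i$, and write $\mathbf A_{k:j}=\mathbf A_k\cdots\mathbf A_{j+1}$, with the same notation for other products. If $m=n$, the second block in each decomposition below is absent. We use two standard facts [19].

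- *Oseledets–Pesin reduction.* For almost every $x_0$ and every $\varepsilon>0$, there are matrices $\mathbf V_k$ with $\log\|\mathbf V_k^{\pm1}\|=o(k)$ such that $\mathbf V_k^{-1}D\mathcal M(x_{k-1})\mathbf V_{k-1}=\operatorname{diag}(a_k,b_k)$. The blocks are Lyapunov regular, with exponents $\chi_1,\dots,\chi_m$ and $\chi_{m+1},\dots,\chi_n$. They satisfy $\|a_k^{-1}\|\le e^{-\chi_m+\varepsilon}$ and $\|b_k\|\le e^{\chi_{m+1}+\varepsilon}$.
- *Triangular criterion.* Orthogonal changes of basis make a regular sequence triangular, and the time averages of the logarithms of its diagonal moduli then converge to its exponents. Conversely, if these averages converge for a triangular sequence with subexponentially bounded entries, their limits are its exponents.

*Step 1: Targeting bounds the covariance.* Suppose only that $\|\alpha\mathbf M_k\|\le L$, with $L\ge1$. We use the potential $\Phi(\mathbf P)=\log\det(\mathbf I+\mathbf P)$, familiar from sequential experimental design [20]. Since the rank is $m$,
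$$\Phi(\mathbf P_k^f)\le\Phi(\mathbf P_{k-1}^a)+2m\log L.$$
For $\mathbf P=\mathbf P_k^f$, the rank-one determinant formula gives
$$\frac{\det(\mathbf I+\mathbf P_k^a)}{\det(\mathbf I+\mathbf P)}=\frac{1+\mathbf H_k\mathbf P(\mathbf I+\mathbf P)^{-1}\mathbf H_k^T}{1+q_k}\le\frac2{1+q_k}.$$
If $1+q_k\ge2L^{2m}$, then $\Phi(\mathbf P_k^a)\le\Phi(\mathbf P_{k-1}^a)$. Otherwise the targeting rule gives $\operatorname{tr}\mathbf P_k^a\le nq_k\le2nL^{2m}$. Hence, for all $k$,
$$\Phi(\mathbf P_k^a)\le\max\{\Phi(\mathbf P_0^a),\ m\log(1+2nL^{2m})\}.$$
The covariances, the gains and the $\mathbf A_k$ are therefore bounded.

*Step 2: Block structure.* Let the columns of $\mathbf E_k$ be an orthonormal basis of the common range of $\mathbf P_k^f$ and $\mathbf P_k^a$. Define
$$\mathbf M_k\mathbf E_{k-1}=\mathbf E_k\mathbf U_k,\qquad\mathbf P_k^a=\mathbf E_k\Gamma_k\mathbf E_k^T,\qquad g_k=\mathbf E_k^T\mathbf H_k^T.$$
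Then $|g_k|\le1$, and the information form of the Kalman update reads
$$\Gamma_k^{-1}=\alpha^{-2}\mathbf U_k^{-T}\Gamma_{k-1}^{-1}\mathbf U_k^{-1}+g_kg_k^T.\tag{4}$$
We also have $(\mathbf I-\mathbf K_k\mathbf H_k)\mathbf E_k=\mathbf E_k\Gamma_k(\alpha^2\mathbf U_k\Gamma_{k-1}\mathbf U_k^T)^{-1}$, and $\mathbf K_k$ lies in the range of $\mathbf E_k$. In orthonormal bases that complete $\mathbf E_{k-1}$ and $\mathbf E_k$, therefore,
$$\mathbf M_k=\begin{pmatrix}\mathbf U_k&*\\0&\mathbf B_k\end{pmatrix},\qquad\mathbf A_k=\begin{pmatrix}\alpha^{-2}\Gamma_k\mathbf U_k^{-T}\Gamma_{k-1}^{-1}&*\\0&\mathbf B_k\end{pmatrix}.\tag{5}$$

*Step 3: Estimates on and near the true orbit.* Take $4\varepsilon<\chi_m-\chi_{m+1}$ and put $d_k=x_k^a-x_k$. For (a) and (b), $d_k=0$. For (c), take also $2\varepsilon\le\gamma$, and assume inductively that
$$|d_k|\le re^{-\gamma k}\quad\text{for }k<K.\tag{6}$$
Constants $C$ below are independent of $K$, of the chosen sites, and of $r$ once $r$ is small.

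For $k\le K$ we have $\mathbf V_k^{-1}\mathbf M_k\mathbf V_{k-1}=\operatorname{diag}(a_k,b_k)+\Delta$, with $\|\Delta\|\le Cr$. In these coordinates the range of $\mathbf E_0$ is a graph $\{(s,G_0s)\}$. The graph evolves by
$$G_k=\big(\Delta_{21}+(b_k+\Delta_{22})G_{k-1}\big)\tilde a_k^{-1},\qquad\tilde a_k=a_k+\Delta_{11}+\Delta_{12}G_{k-1}.$$
On the graph, $\mathbf M_k$ acts by $\tilde a_k$. On the quotient by the graph, it acts by $\tilde b_k=b_k+\Delta_{22}-G_k\Delta_{12}$. For small $r$, induction and the spectral gap give
$$\|G_k\|\le1+\|G_0\|,\qquad\|\tilde a_k^{-1}\|\le e^{-\chi_m+2\varepsilon},\qquad\|\tilde b_k\|\le e^{\chi_{m+1}+2\varepsilon}.$$
Returning to orthonormal bases, we obtain for $j\le k\le K$
$$\|\mathbf U_{k:j}^{-1}\|\le Ce^{4\varepsilon k-\chi_m(k-j)},\qquad\|\mathbf B_{k:j}\|\le Ce^{4\varepsilon k+\chi_{m+1}(k-j)}.\tag{7}$$
Iterating (4), and using $\chi_m+\kappa\tau>0$, gives
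$$\|\Gamma_k^{-1}\|\le C\sum_{j=0}^k\alpha^{-2(k-j)}\|\mathbf U_{k:j}^{-1}\|^2\le Ce^{8\varepsilon k}.\tag{8}$$

*Step 4: The spectrum.* On the true orbit, $\Delta=0$ and $\varepsilon$ is arbitrarily small. Hence $\log\|\Gamma_k^{\pm1}\|=o(k)$. Moreover, $\mathbf U_k$ and $\mathbf B_k$ differ from $a_k$ and $b_k$ by subexponential changes of basis.

The change of basis $\operatorname{diag}(\Gamma_k,\mathbf I)$ turns the diagonal blocks of $\mathbf A_k$ into $\alpha^{-2}\mathbf U_k^{-T}$ and $\mathbf B_k$. The off-diagonal block stays subexponentially bounded, so the triangular criterion proves (a).

Next, $\det\Gamma_k=\alpha^{2m}(\det\mathbf U_k)^2\det\Gamma_{k-1}/(1+q_k)$. Averaging the logarithm of this identity proves (b).

*Step 5: Nonlinear convergence.* Multiply the matrices (5) and use (7) and (8). The diagonal blocks of $\mathbf A_{k:j}$ are at most $e^{-\gamma_0(k-j)}$ times $Ce^{12\varepsilon k}$ and $Ce^{4\varepsilon k}$, respectively. The off-diagonal block is a sum of $k-j$ products of such blocks with a bounded factor. Thus
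$$\|\mathbf A_{k:j}\|\le Ce^{17\varepsilon k-\gamma_0(k-j)}.$$
Taylor's formula gives $d_k=\mathbf A_kd_{k-1}+\rho_k$, with $|\rho_k|\le C|d_{k-1}|^2$. Fix $\gamma'$ with $\gamma<\gamma'<\min(\gamma_0,2\gamma)$, and require $17\varepsilon\le\gamma'-\gamma$. Then
$$|d_K|\le Ce^{(17\varepsilon-\gamma')K}\Big(|d_0|+r^2\sum_{j\ge1}e^{-(2\gamma-\gamma')j}\Big)\le C(|d_0|+r^2)e^{-\gamma K}.$$
Choose $r$ small, and then $|d_0|$ small, so that $C(|d_0|+r^2)\le r$. This extends (6) to $k=K$ and proves (c). $\square$

To recover the setting of [1], take a fixed point with one unstable multiplier $\Lambda$. Let $m=1$, $\kappa=0$ and $\mathbf E_0=\mathbf e$. Then $q_{k+1}=\Lambda^2q_k/(1+q_k/\sigma^2)$, so $c\mathbf{He}=q_k/(q_k+\sigma^2)$ tends to $1-\Lambda^{-2}$. This exceeds the threshold $1-\Lambda^{-1}$, and the multiplier of the cycle is $\Lambda^{-1}$.

### 3.2 Theoretical results: Optimal accuracy

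We return to the general setting of Sect. 2, with noisy data. Let $D=\max_{x,x',z}|u(x,z)-u(x',z)|$.

**Theorem 2.** *Let $h<\infty$, and fix $\sigma>0$.*

*(a) For every $\tau>0$, the largest-variance strategy satisfies*
$$\limsup_{T\to\infty}W_T\le h\tau\,(2\sigma^2+D^2/2).$$

*(b) For each $\varepsilon>0$ there is a constant $C$ such that, for every $\tau\le1$ and every strategy,*
$$|O_T-2\sigma^2h\tau|\le\tau(\varepsilon+CW_T)\quad\text{for all large }T.\tag{9}$$

*(c) As $\tau\to0$, uniformly over all strategies,*
$$\liminf_{T\to\infty}W_T\ge2\sigma^2h\tau-o(\tau).$$
*The largest-variance strategy attains this bound:*
$$\limsup_{T\to\infty}W_T=2\sigma^2h\tau+o(\tau).\tag{10}$$
*A family of strategies indexed by $\tau$ satisfies (10) if and only if $\limsup_T(W_T-O_T)=o(\tau)$.*

**Remark.** Equation (9) is a sum rule. Whenever the worst-site error of the exact filter vanishes with $\tau$, its error at the observed sites is $2\sigma^2h\tau+o(\tau)$, whatever the network. Verification at those sites therefore cannot rank such networks to leading order. This sharpens a warning in the conclusion of [1].

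The proof uses two lemmas. We write $\mathsf H$ for Shannon entropy and $I$ for mutual information. For a finite partition $Q$ of $X$, $Q(x)$ is the cell containing $x$. The first lemma is a standard information inequality, in the form used in [21]. The idea of bounding summed variances by information appears in [16,20].

**Lemma 1.** *Let the random vector $U$ take values in a set of diameter at most $\ell$. Let $S$ be any random element, and let $Y=U+\sigma\xi$, with $\xi$ standard Gaussian and independent of $(S,U)$. For every constant vector $a$,*
$$\frac{\operatorname{Var}\mathbb E[U\mid S]}{2\sigma^2+\ell^2/2}\le I(S;Y)\le\frac{\mathbb E|U-a|^2}{2\sigma^2}.$$

**Proof.** Hoeffding's lemma gives $\log\mathbb Ee^{\theta\cdot(Y-\mathbb EY)}\le|\theta|^2(\sigma^2+\ell^2/4)/2$. The variational formula for relative entropy then gives
$$\mathrm{KL}(P_{Y|S}\,\|\,P_Y)\ge\theta\cdot(\mathbb E[U\mid S]-\mathbb EU)-\tfrac12|\theta|^2(\sigma^2+\ell^2/4).$$
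Maximizing over $\theta$ and averaging over $S$ proves the lower bound. For the upper bound,
$$I(S;Y)\le I(U;Y)\le\mathbb E\,\mathrm{KL}\big(N(U,\sigma^2\mathbf I)\,\|\,N(a,\sigma^2\mathbf I)\big)=\frac{\mathbb E|U-a|^2}{2\sigma^2}.\qquad\square$$

The second lemma says that an accurate forecast nearly determines any fixed coarse description of the state.

**Lemma 2.** *For each finite Borel partition $Q$ and each $\varepsilon>0$, there is a constant $C$ such that*
$$\mathsf H\big(Q(\varphi_rx_k)\mid\mathcal F_{k-1}\big)\le\varepsilon+Cw_k$$
*for all $r\in[0,1]$, all $k$ and $\tau$, and all strategies.*

**Proof.** Let $x=x_k$, and let $x'$ be a conditionally independent copy of $x$ given $\mathcal F_{k-1}$. Both have distribution $\mu$. Let $\rho$ be the probability that $Q(\varphi_rx)\ne Q(\varphi_rx')$.

By conditional independence, the entropy in question is at most $\mathsf H(Q(\varphi_rx)\mid Q(\varphi_rx'))$. Fano's inequality bounds this by
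$$-\rho\log\rho-(1-\rho)\log(1-\rho)+\rho\log|Q|\le\varepsilon/2+C_1\rho,$$
where $C_1$ depends only on $\varepsilon$ and $|Q|$.

Choose compact subsets $X_i$ of the cells, of total measure at least $1-\varepsilon/(4C_1)$. Let $\mathcal D$ be the set of pairs that $\varphi_t\times\varphi_t$ maps into $\bigcup_{i\ne j}X_i\times X_j$ for some $t\in[0,1]$. This set is compact and does not meet the diagonal. Since distinct states differ at some site, compactness yields sites $z^1,\dots,z^R$ and $c>0$ such that
$$\sum_{l=1}^R|u(x,z^l)-u(x',z^l)|^2\ge c\quad\text{on }\mathcal D.$$
The $l$th term has expectation $2\mathbb Ev_k(z^l)\le2w_k$. Invariance of $\mu$ and Markov's inequality now give $\rho\le\varepsilon/(2C_1)+2Rw_k/c$. $\square$

**Proof of Theorem 2.** Put $u_k=u(x_k,z_k)$ and
$$I_k=I(x_0;y_k\mid\mathcal F_{k-1}),\qquad J_T=\sum_{k=1}^TI_k=I(x_0;\mathcal F_T).$$
The site $z_k$ is known given $\mathcal F_{k-1}$. We can therefore apply Lemma 1 conditionally, with $S=x_0$, and obtain
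$$2\sigma^2\frac{J_T}T\le O_T\le\Big(2\sigma^2+\frac{D^2}2\Big)\frac{J_T}T.\tag{11}$$
For $\delta>0$, uniform continuity provides a finite partition $Q_\delta$ such that $u(\varphi_t\,\cdot\,,z)$ varies by at most $\delta$ on each cell, for all $t\in[0,1]$ and $z\in Z$. Below, $o_T(1)$ denotes a term that vanishes as $T\to\infty$ with $\tau$ fixed.

*Step 1: No strategy gains information faster than $h$.* Let $S=(Q_\delta(x_1),\dots,Q_\delta(x_T))$. Given $S$ and $\mathcal F_{k-1}$, the variable $u_k$ lies in a set of diameter at most $\delta$. The chain rule and Lemma 1 give
$$J_T\le\mathsf H(S)+\sum_{k=1}^TI(x_0;y_k\mid\mathcal F_{k-1},S)\le\mathsf H(S)+\frac{T\delta^2}{2\sigma^2}.$$
The limit of $\mathsf H(S)/T$ is at most the entropy of $\varphi_\tau$. This entropy equals $h\tau$ by Abramov's formula [22], applied to the natural extension if the dynamics is not invertible. Letting $\delta\to0$ yields
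$$\limsup_{T\to\infty}J_T/T\le h\tau.\tag{12}$$
Part (a) follows from (11), (12) and $O_T=W_T$.

*Step 2: An accurate strategy gains information at nearly this rate.* Choose a finite partition $Q$ whose entropy rate under $\varphi_1$ is at least $h-\varepsilon$. Put $N=\lfloor T\tau\rfloor$. For $s\in[\tau,\tau+1)$, consider the sequence
$$S_s=\big(Q(\varphi_{s+j}x_0)\big)_{j=0}^{N-1}.$$
By stationarity, $\mathsf H(S_s)\ge N(h-\varepsilon)$.

Each time $s+j$ has the form $k\tau+r$, with $1\le k\le T$ and $0\le r<\tau\le1$. Conditioning reduces entropy, so Lemma 2 gives
$$J_T\ge\mathsf H(S_s)-\mathsf H(S_s\mid\mathcal F_T)\ge N(h-2\varepsilon)-C\sum_{j=0}^{N-1}w_{\lfloor(s+j)/\tau\rfloor}.$$
The integral of the last sum over $s$ is at most $\tau TW_T$. Hence
$$J_T/T\ge\tau(h-2\varepsilon-CW_T)-o_T(1).\tag{13}$$
With (11), this proves the lower half of (9), after renaming $\varepsilon$ and $C$.

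*Step 3: Removing $D$ from the leading term.* We split the forecast variance into parts within and between the cells of $Q_\delta$. Let $b=\lceil1/\tau\rceil$ and $S_j=Q_\delta(x_j)$. For $j\le k<j+b$,
$$v_k(z_k)=\mathbb E\big[\operatorname{Var}(u_k\mid\mathcal F_{k-1},S_j)\mid\mathcal F_{k-1}\big]+\operatorname{Var}\big(\mathbb E[u_k\mid\mathcal F_{k-1},S_j]\mid\mathcal F_{k-1}\big).$$
Since $(k-j)\tau<1$, Lemma 1 applies to the first term with $\ell=\delta$ and $S=x_0$. It applies to the second with $\ell=D$ and $S=S_j$. The two resulting informations, $I(x_0;y_k\mid\mathcal F_{k-1},S_j)$ and $I(S_j;y_k\mid\mathcal F_{k-1})$, add up to $I_k$. Therefore
$$\mathbb Ev_k(z_k)\le\Big(2\sigma^2+\frac{\delta^2}2\Big)I_k+\frac{D^2}2I(S_j;y_k\mid\mathcal F_{k-1}).\tag{14}$$
Over the whole window, the chain rule and Lemma 2 give
$$\sum_{k=j}^{j+b-1}I(S_j;y_k\mid\mathcal F_{k-1})\le\mathsf H(S_j\mid\mathcal F_{j-1})\le\varepsilon+Cw_j.$$
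Sum (14) over the window and over $j=1,\dots,T$, and divide by $bT$. All terms are bounded, so the end effects are $o_T(1)$. Using (12) and $1/b\le\tau$, we find
$$O_T\le\Big(2\sigma^2+\frac{\delta^2}2\Big)h\tau+\frac{D^2\tau}2(\varepsilon+CW_T)+o_T(1).$$
Here $\delta$ and $\varepsilon$ are arbitrary, and $C$ depends on neither $\tau$ nor the strategy. This completes (b).

*Step 4: Optimality.* Let $G=\limsup_T(W_T-O_T)\ge0$. When $C\tau<1$, Eq. (9) implies
$$\frac{\tau(2\sigma^2h-\varepsilon)}{1+C\tau}\le\liminf_TW_T\le\limsup_TW_T\le\frac{G+\tau(2\sigma^2h+\varepsilon)}{1-C\tau}.$$
Divide by $\tau$, and let $\tau\to0$ and then $\varepsilon\to0$. This gives the uniform lower bound. It also gives (10) whenever $G=o(\tau)$, and the largest-variance strategy has $G=0$.

Conversely, (10) and (9) imply $\liminf_TO_T\ge2\sigma^2h\tau-o(\tau)$, so that $G=o(\tau)$. $\square$

### 3.3 Results for specific models

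**The Lorenz 40-variable model.** For the model of [11], the computations in [1] give 13 positive exponents. If there is in addition exactly one zero exponent, Theorem 1 applies with $m=14$ and any $\kappa>0$. One observed variable per cycle then gives complete stabilization, at every assimilation interval. Theorem 2 applies to every invariant measure on the attractor, whatever the spectrum.

**The Navier–Stokes equations.** Consider two-dimensional, periodic, mean-zero flow with steady square-integrable forcing. Its global attractor $X$ is compact in $L^2$, bounded in $H^2$ and of finite box dimension, and the time-one map is Lipschitz on it [23]. The last two properties imply finite entropy.

By interpolation between $L^2$ and $H^2$, the point values of the velocity depend continuously on the state. Let a site consist of a point and one of the two velocity components. Theorem 2 then gives the optimal error for one movable scalar sensor, at any viscosity.

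**A fully observed model.** Let $Z$ be a single point and $u(x)=x\in\mathbb R^n$. Then $W_T$ is the total mean-square forecast error, and
$$h=\lim_{\tau\to0}\ \limsup_{T\to\infty}\frac{W_T}{2\sigma^2\tau}.$$
For the exact filter, this answers the question of [15]: assimilation skill determines the entropy. The measure need not satisfy Pesin's identity.

**A travelling disturbance.** Our last model shows that adaptivity is essential. Let $\psi_t$ be a smooth flow on $\mathbb R^d$ that is $L$-Lipschitz for $0\le t\le1$. Assume that it has a mixing invariant measure, supported in the unit ball, with entropy $h>0$. The geodesic flow of a compact hyperbolic surface, suitably embedded and extended, is an example.

Let the state be $(s,\theta)$, where $s$ follows $\psi_t$ on this support and $\theta$ moves at unit speed on a circle of integer length $N\ge4$. With $\theta$ uniform and independent of $s$, the system is ergodic and has entropy $h$. Define the envelopes
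$$\beta_i(\theta)=\max\{0,\min(1,\,2-\operatorname{dist}(\theta,i))\},\qquad i=1,\dots,N.$$
Site $(i,a)$ measures $\beta_i(\theta)s^a$, where $s^a$ is the $a$th component of $s$. Two further sites measure the Cartesian coordinates of $\theta$ on a round circle of length $N$. There are thus $Nd+2$ sites.

**Theorem 3.** *There is a constant $c>0$, independent of $N$, such that for all sufficiently small $\tau$ (depending on $N$) every predetermined strategy for this model satisfies*
$$\liminf_{T\to\infty}W_T\ge cN\sigma^2\tau.$$

**Remark.** The targeted error is $2\sigma^2h\tau+o(\tau)$ for every $N$, so the loss is proportional to the number of sites. No larger order is possible in any model with $0<h<\infty$. Indeed, independent uniform sites give $W_T\le|Z|O_T$, and (9) then bounds their error by $2|Z|\sigma^2h\tau+o(\tau)$.

**Proof.** We first show that
$$\mathbb E\operatorname{Var}(s_k\mid\mathcal F_{k-1})\le C_0w_k,\qquad C_0=d(2+4\pi^2).\tag{15}$$
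Let $\hat\theta$ be a point of the circle nearest to the forecast of the Cartesian position. Then $\mathbb E\operatorname{dist}(\theta_k,\hat\theta)^2\le2\pi^2w_k$. If $i$ is an integer nearest to $\hat\theta$, then $\beta_i(\hat\theta)=1$. Since $\beta_i$ is 1-Lipschitz,
$$|s_k^a-\beta_i(\theta_k)s_k^a|\le\operatorname{dist}(\theta_k,\hat\theta).$$
Estimating $s_k^a$ by the forecast at site $(i,a)$ proves (15).

Next, let $\mathcal G_k$ be generated by $\mathcal F_{k-1}$ and $\theta_0$, and put $I_k'=I(s_0;y_k\mid\mathcal G_k)$. Since $s_0$ and $\theta_0$ are independent, $\sum_{k\le T}I_k'\ge I(s_0;\mathcal F_T)$. The argument for (13), with a partition that depends on $s$ only, therefore gives
$$\frac1T\sum_{k=1}^TI_k'\ge\tau\Big(\frac{3h}4-C_NW_T\Big)-o_T(1).\tag{16}$$

Let $Y$ collect the $b=\lceil1/\tau\rceil$ observations starting at step $j$. Let $n_j$ count those taken at a site $(i,a)$ whose envelope is nonzero at the time. The schedule is independent of $\theta_0$, so $\mathbb En_j\le4b/N$.

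Introduce $s'=s_j+\eta\zeta$, where $\eta>0$ and $\zeta$ is an independent standard Gaussian vector. Then
$$\sum_{k=j}^{j+b-1}I_k'\le I(s_j;s'\mid\mathcal G_j)+I(s_j;Y\mid\mathcal G_j,s')\le\frac{C_0w_j}{2\eta^2}+\frac{4b}N\,\frac{L^2d\eta^2}{2\sigma^2}.$$
Both bounds come from Lemma 1. The first uses (15). The second takes as reference vector the noise-free observations predicted from $s'$.

Average over $j$, and use (16) and $1\le b\tau\le2$. Either $W_T\ge h/(4C_N)$, or
$$\frac h2\le\frac{C_0W_T}{2\eta^2}+\frac{4L^2d\eta^2}{N\sigma^2\tau}+o_T(1).$$
The choice $\eta^2=hN\sigma^2\tau/(16L^2d)$ gives
$$\liminf_TW_T\ge\min\Big\{\frac h{4C_N},\ \frac{h^2N\sigma^2\tau}{32C_0L^2d}\Big\}.$$
For small $\tau$ the second term is the smaller one. $\square$

## 4. Conclusion

One observation per cycle, placed at the largest forecast variance, stabilizes the prediction-assimilation system along chaotic orbits with any number of instabilities. With the exact filter, the same rule minimizes the long-term worst-site error as observations become frequent. The minimum, $2\sigma^2h\tau$, depends on the number of variables and sites only through the entropy. Predetermined networks can miss it by an arbitrarily large factor.

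The stability and accuracy results are consistent with each other. Under Pesin's identity, with $m=n_0$ and $\kappa\to0$, the right-hand side of (3) tends to $2h\tau$. The variances computed by the AUS cycle thus obey the same leading-order balance as those of the optimal filter.

Three questions remain open. First, Theorem 1(c) is local and uses exact data, and we have not proved that the reduced-rank cycle attains (10) with noisy data. Second, the experiments of [1] used a single bred mode in each analysis, whereas our cycle carries $n_0$ directions. Third, Theorem 2 bounds the spatially averaged error from above, but identifies the optimum only for the worst-site score.
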